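\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\s}{\sigma}
\newcommand{\lb}{\bar\lambda}
\newcommand{\mo}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}

\title{Long-Range Vector Models at Order $1/N^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the dimension of the Hubbard-Stratonovich field $\s$ in the critical long-range $O(N)$ model through order $1/N^2$, for general dimension $d$ and exponent $s$. The same calculation gives the OPE coefficient $C_{\phi\phi\s}$ at the next-to-next-to-leading order, $C_{\s\s\s}$ at the next-to-leading order, and the $1/N^2$ dimensions of all leading-twist non-singlet bilinears. The results agree with the three-loop expansion in $2s-d$, and they join the short-range data continuously at the crossover point $s_\star$.
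\end{abstract}

\section{Introduction}

Ferromagnets with couplings that decay as $1/|x|^{d+s}$ have critical exponents that vary continuously with $s$ \cite{Dyson,FMN}. For $s<d/2$ the transition is of mean-field type. Above $s_\star=2-\eta$, where $\eta$ is the short-range exponent, it belongs to the short-range class \cite{Sak,BRRZ}. In between lies a line of interacting non-local fixed points, for whose conformal invariance there is strong evidence \cite{Paulos}. The spin field $\phi$ has the exact dimension $(d-s)/2$ on this line. The basic unknown is therefore the dimension $\Delta_\s=d-1/\nu$ of the lowest singlet.

The $1/N$ expansion reaches the whole line. The $1/N$ term of $\Delta_\s$ dates back to \cite{FMN} and was rederived in \cite{Gubser,GK}. Chai, Goykhman and Sinha \cite{CGS} added the $1/N$ dimensions of the operators $\s^n$, the first correction to $C_{\phi\phi\s}$, and the leading term of $C_{\s\s\s}$. They also showed that these data are continuous at $s_\star$. Later work treated operators of large charge \cite{GHK} and the sphere free energy \cite{FT1,FT2}. In these last papers $\Delta_\s$ is still given with an $\mo(1/N^2)$ error. To our knowledge the $1/N^2$ term has been available only in expansions around special values of $s$, such as the three-loop expansion in $2s-d$ of \cite{BGHS,Add}. Its short-range counterpart has been known for general $d$ since 1981 \cite{VPH}.

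In this paper we go one order further, for all $d/2<s<\min(d,2)$. Our results are:
\begin{itemize}
\item $\Delta_\s$ through order $1/N^2$, eq.~\eqref{main};
\item the dimensions of the leading-twist non-singlet bilinears of every spin through order $1/N^2$, eq.~\eqref{DeltaJ};
\item $C_{\phi\phi\s}$ through relative order $1/N^2$, eq.~\eqref{Cpps}, and $C_{\s\s\s}$ through relative order $1/N$, eq.~\eqref{Csss}.
\end{itemize}

The method is the self-consistency approach of Vasiliev, Pismak and Honkonen \cite{VPH}. We combine it with the extraction of OPE coefficients from a Bethe-Salpeter kernel, familiar from the SYK model \cite{MS}. The short-range evaluation of the graphs relies on the $\phi$ propagator being harmonic, which fails for general $s$. We instead write the graphs that do not reduce to gamma functions as one sum over spin of one Barnes integral. For two-loop graphs this representation appears in \cite{DIS}. As in \cite{CGS}, we work order by order in $1/N$ and take the fixed point to be conformal.

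Section~\ref{sec:setup} fixes the notation and gives the skeleton equations. We solve them for the two-point function of $\s$ in section~\ref{sec:two}, and linearize them in section~\ref{sec:kernel}. Sections~\ref{sec:dim} and~\ref{sec:ope} extract the dimensions and the OPE coefficients. Section~\ref{sec:cross} treats the crossover and section~\ref{sec:disc} concludes. The integration formulas are in appendix~\ref{app}.

\section{Set-up}
\label{sec:setup}

The critical theory is
\begin{equation}
S=\frac12\int d^dx\,\Big(\phi_i(-\partial^2)^{s/2}\phi_i+\s\,\phi_i\phi_i\Big)\,,\qquad i=1,\dots,N\,,
\end{equation}
where we dropped the term $\s^2$, which is irrelevant in the IR. We write
\begin{equation}
\mu=\frac d2\,,\qquad a=\frac{d-s}{2}\,,\qquad c=d-\frac{3s}{2}\,,\qquad e=s-\mu\,.
\end{equation}
In the range $d/2<s<\min(d,2)$ one has $a>0$ and $0<e<1$. A line of index $\alpha$ stands for $|x|^{-2\alpha}$. A vertex is called unique if its three indices add up to $d$. Integrals are defined by analytic continuation in the indices. We use the functions
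\begin{equation}
A(x)=\frac{\Gamma(\mu-x)}{\Gamma(x)}\,,\qquad B(x)=-\frac{A'(x)}{A(x)}\,,\qquad
U(x,y,w)=\pi^\mu A(x)A(y)A(w)\,.
\end{equation}
They obey $A(\mu-x)=1/A(x)$ and $B(\mu-x)=B(x)=\psi(x)+\psi(\mu-x)$. We abbreviate $B_x=B(x)$ for $x=a,s,c,d-s$, and set $B_0=\psi(1)+\psi(\mu)$. The following constants will recur:
\begin{gather}
U=U(a,a,s)\,,\quad R=\frac{\pi^\mu U}{\Gamma(\mu)}\,,\quad
u=\frac{U^2}{R}=\Gamma(\mu)A(a)^2A(s)\,,\notag\\
\kappa=\pi^dA(a)A(s)^2A(c)\,,\qquad z_1=-\frac{2}{N\pi^dA(s)A(d-s)}\,,\\
t=z_1R=-\frac2N\,\frac{A(a)^2}{\Gamma(\mu)A(d-s)}\,,\quad
\rho=Nz_1\kappa=-\frac{2A(a)A(s)A(c)}{A(d-s)}\,,\quad
\gamma=2t(1+\rho)\,.\notag
\end{gather}
Here $z_1$, $t$ and $\gamma$ are of order $1/N$, while $\rho$ is of order one.

The full propagators are
\begin{equation}
G(x)=\frac{C_\phi}{|x|^{2a}}\,,\qquad D(x)=\frac{C_\s}{|x|^{2\Delta_\s}}\,,\qquad \Delta_\s=s+\gamma_\s\,,
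\end{equation}
and their amplitudes enter the graphs through $z=C_\phi^2C_\s=\mo(1/N)$.

The Dyson equations are generated by the two-particle-irreducible vacuum graphs. A graph with $E$ lines of $\s$ and $L$ loops of $\phi$ is of order $N^{L-E}$. The melon $G^2D$ has weight $N/4$ and is of order one. In every other graph each loop has at least three vertices, so $2E\geq3L$. This leaves two graphs of order $1/N$:
\begin{itemize}
\item the tetrahedron $T$, of weight $N/8$, which is a $\phi$ loop with two crossing $\s$ lines;
\item the prism $P$, of weight $N^2/12$, which consists of $\phi$ triangles $123$ and $1'2'3'$ joined by $\s$ lines $11'$, $22'$, $33'$.
\end{itemize}
Cutting a $\phi$ line gives graphs $\Sigma_{T,P}$, and cutting a $\s$ line gives graphs $\Pi_{T,P}$. At $x\neq0$ we then have
\begin{align}
G^{-1}-G_0^{-1}+Z^2GD+\Sigma_T+N\Sigma_P&=0\,,\label{DysonG}\\
\frac2N D^{-1}+Z^2G^2+\Pi_T+N\Pi_P&=0\,,\label{DysonD}
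\end{align}
where $G_0$ is the free propagator. After multiplication by $G$ and $D$ respectively, the omitted terms are $\mo(1/N^3)$. Following \cite{VPH}, we regulate the graphs by lowering the index of each $\s$ line by $\delta$. The vertex counterterm $Z=1+\mo(1/N)$ cancels the poles in $\delta$. In the graphs derived from $T$ and $P$ we may set $\Delta_\s=s$ and $z=z_1$. Values of graphs are quoted at $|x|=1$ with unit amplitudes.

Equation~\eqref{DysonG} itself only fixes $\Delta_\phi=a$ and $C_\phi$. We will need only its variation.

\section{Two-point functions}
\label{sec:two}

\subsection{Vertex subgraphs}

Deleting one vertex from $T$ or $P$ leaves a logarithmically divergent vertex subgraph. With $\phi$ legs at $y_{1,2}$ and the $\s$ leg at $y_3$, these subgraphs are
\begin{align}
V_T&=|y_{12}|^{-2s}\big(|y_{13}||y_{23}|\big)^{-2a}\,,\\
V_P&=|y_{12}|^{-2a}\int\frac{d^dw_1\,d^dw_2}{(|y_1-w_1||y_2-w_2|)^{2s}\,(|w_{12}||w_1-y_3||w_2-y_3|)^{2a}}=\kappa\,V_T\,.\label{VP}
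\end{align}
The last equality follows from the uniqueness relation \eqref{star}, applied to $w_1$ and then to $w_2$.

It is useful to be able to move the regulator from one line to another. Lower the indices of $V=V_T$ or $V=V_P/\kappa$ by small amounts whose sum is $\delta_t$, and define $n=1+\mo(\delta_t)$ by
\begin{equation}
\int d^dy_3\,V=n\,U\,|y_{12}|^{2\delta_t-d}\,.\label{ndef}
\end{equation}
Then, up to terms that vanish with the regulators, \textit{the distribution $V/n$ depends only on $\delta_t$}.

To see this, note that $V/n$ is homogeneous of degree $2\delta_t-2d$ in $(y_{12},y_{13})\in\mathbb R^{2d}$. Its angular profile is analytic in the regulators and tends to that of $V_T$. For two choices with the same $\delta_t$ the profiles thus differ at first order. The radial factor has a simple pole, so the difference tends to a constant times $\delta^{(d)}(y_{12})\delta^{(d)}(y_{13})$. This constant is the angular integral of the first-order difference, and it vanishes by \eqref{ndef}.

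The chain rule \eqref{chain} gives $n$ in all the cases we need. If only the line $y_{12}$ is lowered, then $n=1$ for both graphs. If one $\phi$ line of $V_T$ is lowered, then
\begin{equation}
n=\frac{A(a-\delta_t)A(s+\delta_t)}{A(a)A(s)}\simeq1+\delta_t(B_a-B_s)\,.\label{nT}
\end{equation}
If both $\s$ lines of $V_P$ are lowered by $\delta$ and the line $w_{12}$ by $\delta'$, then
\begin{equation}
n=\frac{A(s-\delta)^2A(c-\delta')A(a+2\delta+\delta')}{A(s)^2A(c)A(a)}\simeq1+2\delta(B_s-B_a)+\delta'(B_c-B_a)\,.\label{nP}
\end{equation}

\subsection{$\langle\s\s\rangle$}

Each of $\Pi_T$ and $\Pi_P$ has one vertex subgraph at $0$ and one at $x$. Each subgraph contributes a simple pole, proportional to its own factor $n$.

In $\Pi_T$, first lower by $\delta$ the two $\phi$ lines at one internal vertex, instead of the $\s$ line. The other vertex is then unique, and the graph equals $U\cdot U(\mu-\delta,\mu-\delta,2\delta)=2R/\delta+\mo(\delta)$. Dividing both poles by \eqref{nT}, we get
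\begin{equation}
\Pi_T=2R\left(\frac1\delta+B_s-B_a\right).
\end{equation}

In $\Pi_P$, first lower by $2\delta$ the line which is $y_{12}$ for one subgraph and $w_{12}$ for the other. By \eqref{VP} the graph is then $\kappa\,\Pi_T|_{\delta\to2\delta}$. Its two poles $\kappa R/(2\delta)$ carry $n=1$ and $n=1+2\delta(B_c-B_a)$. The actual regulator has $n=1+2\delta(B_s-B_a)$ for both, so
\begin{equation}
\Pi_P=\kappa R\left(\frac1\delta+4B_s-3B_a-B_c\right).
\end{equation}

We insert these values in \eqref{DysonD}, together with the inverse propagator \eqref{inv}. Relative to $D^{-1}$, the next three terms scale as $|x|^{-2\gamma_\s}$, $|x|^{2\delta}$ and $|x|^{4\delta}$. The logarithms cancel if
\begin{equation}
\gamma_\s=\gamma+\mo(1/N^2)\,,\label{gamma1}
\end{equation}
which is the known result \cite{FMN,Gubser,GK,CGS}. The poles are absorbed in the finite combination
\begin{equation}
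\bar z=zZ^2\left[1+\frac{2t}{\delta}+t\rho\left(\frac1\delta+2B_s-2B_a\right)\right].\label{zbar}
\end{equation}
What remains of \eqref{DysonD} is
\begin{equation}
-\frac{2}{N\pi^dA(\Delta_\s)A(d-\Delta_\s)}=\bar z\,\big[1+2t(B_s-B_a)+t\rho(2B_s-B_a-B_c)\big]\,,
\end{equation}
and therefore
\begin{equation}
\bar z=z_1(1+\zeta)\,,\qquad\zeta=\gamma(B_a-B_{d-s})+t\rho(B_c-B_a)\,.\label{zeta}
\end{equation}

\section{The Bethe-Salpeter kernel}
\label{sec:kernel}

Add to $G_0^{-1}$ a small bi-local source $j\,|x|^{2\lambda-2d}/G(x)$. The response is
\begin{equation}
\delta G=g\,|x|^{2\lambda}G\,,\qquad\delta D=h\,|x|^{2\lambda}D\,.\label{pert}
\end{equation}
These are the shapes of $\langle\phi\phi\mo\rangle$ and $\langle\s\s\mo\rangle$ for a scalar $\mo$ of dimension $2\lambda$ placed at infinity. Put $\lb=\mu-\lambda$. A Fourier transform gives $G\,\delta(G^{-1})=-g\,q(a,\lambda)|x|^{2\lambda-2d}$, and similarly for $D$, where
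\begin{equation}
q(\Delta,\lambda)=\frac{A(\Delta-\lambda)A(\Delta-\lb)}{\pi^dA(\Delta)^2}\,.
\end{equation}
The linearized Dyson equations have the form
\begin{equation}
\big[q(a,\lambda)-M_{11}\big]g-M_{12}\,h=-j\,,\qquad
\Big[\frac2Nq(\Delta_\s,\lambda)-M_{22}\Big]h-M_{21}\,g=0\,.\label{lin}
\end{equation}
Each entry of $M$ is a sum of graphs in which the index of one line is lowered by $\lambda$. We call that line the varied line. The melon contributes $zZ^2$ to $M_{11}$ and $M_{12}$, and $2zZ^2$ to $M_{21}$. The other graphs fall into two classes.

\subsection{Varied line adjacent to the cut line}

Let the varied line and the cut line meet at the external point $0$. The third line at $0$ will be called the spectator. The rest of the graph is a vertex subgraph with legs $x$, $y$, $w$. The varied line ends at $y$ and the spectator at $w$.

Take this subgraph to be $V_T$ with the regulator on the line $xy$, which is of the same type as the spectator. Then $w$ is unique, and the graph equals
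\begin{equation}
U\cdot U(\mu-\delta_t,\mu-\lambda,\lambda+\delta_t)=R\left(\frac1{\delta_t}+B_0-B(\lambda)\right)+\mo(\delta_t)\,.\label{adj}
\end{equation}
For a $\s$ spectator $n=1$, while for a $\phi$ spectator $n$ is given by \eqref{nT}. With the actual regulator the tetrahedron and the prism therefore give
\begin{equation}
R\left(\frac1\delta+f\right)\qquad\text{and}\qquad\kappa R\left(\frac1{2\delta}+B_s-B_a+f\right).
\end{equation}
Here $f=B_0-B(\lambda)$ in $M_{11}$, and $f=B_0-B(\lambda)+B_s-B_a$ in $M_{12}$ and $M_{21}$.

Every melon term comes with two such tetrahedra and two such prisms, one for each end of the cut line. By \eqref{zbar} they combine into $\bar z(1+\gamma f)$. The poles thus cancel against the same $Z$ as before, and the logarithms cancel by \eqref{gamma1}.

\subsection{Varied line not adjacent to the cut line}

In these graphs every vertex subgraph contains the varied line, and no regulator is needed. For $\alpha+\alpha_1+\alpha_2=d$ define the kite
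\begin{equation}
K(\alpha;\alpha_1,\alpha_2)=\int\frac{d^dy\,d^dw}{|y-w|^{2(\alpha-\lambda)}\,(|y||w-x|)^{2\alpha_1}\,(|y-x||w|)^{2\alpha_2}}\,,
\end{equation}
and let $K_1=K(a;s,a)$, $K_2=K(c;s,\frac s2)$, $K_3=K(s;a,a)$. The complete list of graphs is:
\begin{center}
\begin{tabular}{ccccc}
graph & cut line & varied line & vertices integrated out & value of each\\ \hline
$\Sigma_T$ & $\phi$ & opposite $\phi$ & & $K_1$\\
$\Pi_T$ & $\s$ & other $\s$ & & $K_3$\\
$\Sigma_P$ & $12$ & $1'2'$ & $3$ & $UP_+$\\
$\Sigma_P$ & $12$ & $1'3'$ (and $2'3'$) & $3,\ 2'$ & $U^2K_2$\\
$\Sigma_P$ & $12$ & $33'$ & $1',\ 2'$ & $\kappa K_3$\\
$\Pi_P$ & $33'$ & $12$ (and $1'2'$) & & $\kappa K_3$\\
$\Pi_P$ & $33'$ & $11'$ (and $22'$) & $2$ & $UP_-$
\end{tabular}
\end{center}
The listed vertices are integrated with \eqref{star}. This defines the three-loop integrals $P_\pm$.

For the sixth row we use the glue-and-cut property \cite{CT}. Restore the cut line with its index lowered by $\lb$. The result is a logarithmic vacuum graph, whose value does not depend on which line is cut. Hence the sixth row equals the fifth with $\lambda\to\lb$. The same argument applied to $T$ gives $K_3(\lb)=K_3(\lambda)$. It also shows that the other integrals are symmetric under $\lambda\leftrightarrow\lb$. In particular $M_{21}=2M_{12}$.

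All five integrals can be expressed through
\begin{gather}
\cI\big[(\alpha_1,k_1),\dots,(\alpha_n,k_n)\big]=\frac{\pi^{(n-1)\mu}\Gamma(\mu)}{2}\sum_{\ell=0}^\infty N_\ell\int\frac{dk}{2\pi i}\prod_{j=1}^nA(\alpha_j)F_\ell(\alpha_j,k+k_j)\,,\label{wheel}\\
F_\ell(\alpha,k)=\frac{\Gamma\big(\frac{\ell+\alpha+k}2\big)\Gamma\big(\frac{\ell+\alpha-k}2\big)}{\Gamma\big(\mu+\frac{\ell-\alpha+k}2\big)\Gamma\big(\mu+\frac{\ell-\alpha-k}2\big)}\,,\qquad
N_\ell=\frac{(2\ell+d-2)\,\Gamma(\ell+d-2)}{\ell!\,\Gamma(d-1)}\,,\notag
\end{gather}
with $N_0=1$. The contour runs upwards and separates the left and right series of poles. We show in appendix~\ref{app} that
\begin{align}
K(\alpha;\alpha_1,\alpha_2)&=\cI\big[(\lambda,0),(\lambda,0),(\alpha-\lambda,\alpha_1-\alpha_2)\big]\,,\label{Kw}\\
P_\pm&=\cI\big[(\tfrac s2,0),(a,e),(\lambda,s-c\pm\lambda),(\lb,s-c\pm\lb)\big]\,.\label{Pw}
\end{align}
These representations converge near $\lambda=a$, which is the only region we need.

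\subsection{The four-point function}

Collecting the two classes and using \eqref{zeta}, we obtain
\begin{align}
M_{11}&=z_1\big[1+\zeta+\gamma(B_0-B(\lambda))+t\,k_{11}\big]\,,\notag\\
M_{12}&=z_1\big[1+\zeta+\gamma(B_0-B(\lambda)+B_s-B_a)+t\,k_{12}\big]\,,\qquad M_{22}=z_1t\,k_{22}\,,\label{M}
\end{align}
where
\begin{equation}
k_{11}=\frac{K_1}{R}+\frac{\rho\,(UP_++2U^2K_2)}{\kappa R}\,,\qquad k_{12}=\frac{\rho K_3}{R}\,,\qquad k_{22}=\frac{K_3}{R}+\frac{2\rho\,UP_-}{\kappa R}\,.
\end{equation}
We also have
\begin{gather}
\frac2Nq(\Delta_\s,\lambda)=\frac{2z_1}{r}\big[1+\gamma\big(2B_s-B(s-\lambda)-B(s-\lb)\big)\big]\,,\notag\\
r(\lambda)=-\frac{2A(s)}{A(d-s)A(s-\lambda)A(s-\lb)}\,,\qquad r(a)=\rho\,,\qquad r'(a)=\rho(B_a-B_c)\,.
\end{gather}
The second equation in \eqref{lin} now gives
\begin{equation}
\frac hg=r\Big[1+\zeta+\gamma\big(B_0-B(\lambda)-B_s-B_a+B(s-\lambda)+B(s-\lb)\big)+t\big(k_{12}+\tfrac r2k_{22}\big)\Big].\label{hg}
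\end{equation}
The first equation becomes $g=-j/\cD(\lambda)$, with
\begin{align}
\cD(\lambda)&=q(a,\lambda)-z_1m(\lambda)+\mo(1/N^3)\,,\label{D}\\
m(\lambda)&=1+r+(1+2r)\big[\zeta+\gamma(B_0-B(\lambda))\big]+\gamma r\big[B(s-\lambda)+B(s-\lb)-2B_a\big]\notag\\
&\quad+t\Big(k_{11}+2rk_{12}+\frac{r^2}{2}k_{22}\Big)\,.\label{m}
\end{align}
Note that $\cD(\lambda)=\cD(\lb)$.

The response $\delta G$ is the connected four-point function of $\phi$ integrated against the source. The singlet scalar partial wave of that function is therefore the one of the generalized free theory \cite{KKS}, with $q(a,\lambda)$ replaced by $\cD(\lambda)$:
\begin{equation}
\mathcal C(\Delta)=\frac{\Gamma(\mu)}{N\pi^d}\,\frac{A(\lb)^2}{A(2\lb)\,\cD(\lambda)}\,,\qquad\Delta=2\lambda\,.\label{pw}
\end{equation}
An operator of dimension $\Delta>\mu$ gives a pole whose residue is minus its squared OPE coefficient. As a check of the normalization, for $\cD=q$ the pole at $\Delta=2a$ gives the free value $2/N$.

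The function $m$ is analytic at $\lambda=a$ in the whole range of $s$. Indeed, by appendix~\ref{app} the only singularity of the integrals that can reach $\lambda=a$ is at $\lambda=e$, and it does so when $c=0$. There $K_3$ and $B(s-\lambda)$ have simple poles and $P_-$ has a double pole. They are cancelled in \eqref{m} by the simple zero of $r$. Similarly, the pole of $B_c$ in $\zeta$ is cancelled by the zero of $\rho$, and $\kappa$ occurs only in the finite ratio $\rho/\kappa=Nz_1$.

\section{Scaling dimensions}
\label{sec:dim}

\subsection{$\s$}

The field $\s$ corresponds to the zero of $\cD$ at $\lambda=\Delta_\s/2$. It is easier to locate its mirror image $\lambda_*=(d-\Delta_\s)/2=a-\gamma_\s/2$. For $\lambda=a+\xi$ we have
\begin{equation}
-R\,\cD=\xi\,Q(\xi)+t\,m(a+\xi)\,,\qquad Q(\xi)=\frac{\Gamma(\mu+\xi)A(s)}{\Gamma(\mu)\Gamma(1-\xi)A(s-\xi)}\simeq1+\xi(B_0-B_s)\,.\label{DQ}
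\end{equation}
At the first order the zero is at $\xi=-t(1+\rho)$, in agreement with \eqref{gamma1}. Including the next order,
\begin{equation}
\gamma_\s=2t\Big[m(a)+\frac\gamma2(1+\rho)(B_0-B_s)+\frac\gamma2\rho\,(B_c-B_a)\Big]\,.
\end{equation}
At $\lambda=a$ a varied $\phi$ line has index zero. Two of the integrals then follow from the chain rule: $K_1=U^2$ and $P_+=U^2\,U(s,s,d-2s)$. We arrive at our main result,
\begin{equation}
\boxed{\;\Delta_\s=s+2t(1+\rho)+2t^2\,X+\mo(1/N^3)\,,\;}\label{main}
\end{equation}
where
\begin{align}
X&=(1+\rho)^2(B_0-B_s)+2(1+\rho)(1+2\rho)(B_0-B_{d-s})+\rho(4+5\rho)(B_c-B_a)\notag\\
&\quad+u\left[1-\frac{2A(a)^2A(s)^2A(d-2s)}{A(d-s)}+\frac{2\rho K_2}{\kappa}\right]+\frac{5\rho^2K_3}{2R}+\frac{\rho^3UP_-}{\kappa R}\,.\label{X}
\end{align}
The three remaining integrals are taken at $\lambda=a$:
\begin{gather}
K_2=\cI\big[(a,0),(a,0),(-e,\tfrac s2)\big]\,,\qquad K_3=\cI\big[(a,0),(a,0),(s-a,0)\big]\,,\notag\\
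P_-=\cI\big[(\tfrac s2,0),(a,e),(\tfrac s2,2e),(a,3e)\big]\,.\label{three}
\end{gather}

As a consistency check, we expand \eqref{main} in $\epsilon=2s-d=2e$. Let
\begin{equation}
\alpha_S=2\psi(d/4)-B_0\,,\qquad\vartheta=\psi'(1)-\psi'(\mu)\,.
\end{equation}
Up to relative errors $\mo(e^3)$,
\begin{gather}
Nt=-2e\exp\big(e\alpha_S-\tfrac12e^2\vartheta\big)\,,\qquad\rho=2\exp(2e\alpha_S)\,,\qquad u=-\frac1e\exp\big(e\alpha_S+\tfrac12e^2\vartheta\big)\,,\notag\\
B_0-B_{d-s}=B_s-B_0=\frac1e-e\vartheta\,,\qquad-\frac{2A(a)^2A(s)^2A(d-2s)}{A(d-s)}=4\exp\big(e\alpha_S-\tfrac32e^2\vartheta\big)\,.
\end{gather}
The terms of $X$ with $B_c-B_a$ and with $P_-$ are $\mo(e^2)$.

The poles of $K_2$ come from $y\to0$ and from $w\to x$. Replacing $|y-w|^{2e}$ by $(|w||y-x|)^{2e}$ is exact in both limits, so it changes $K_2$ only by $\mo(e)$. The integral then factorizes, and $K_2=U^2+\mo(e)=\kappa\,(1+\mo(e^3))$.

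At $e=0$ all indices of $K_3$ equal $d/4$. By eqs.~(3.1) and (3.7) of \cite{Add}, the tetrahedron constant of that paper is $\alpha_{I_4}=2\Gamma(\mu)^2K_3/\pi^d$. Hence $K_3/R\simeq-e\,\alpha_{I_4}/2$. Altogether,
\begin{equation}
2N^2t^2X=48\,\epsilon+134\,\alpha_S\,\epsilon^2+\left(\frac{391}2\alpha_S^2-\frac{63}2\vartheta-5\alpha_{I_4}\right)\epsilon^3+\mo(\epsilon^4)\,.\label{epsX}
\end{equation}
On the other hand, the three-loop beta functions of \cite{BGHS,Add}, specialized to $O(N)$, give
\begin{align}
\frac{\Delta_\s-2a}{N+2}&=\frac{\epsilon}{N+8}-\frac{(7N+20)\,\alpha_S}{(N+8)^3}\,\epsilon^2+\frac{4(5N+22)(7N+20)\,\alpha_S^2}{(N+8)^5}\,\epsilon^3\notag\\
&\quad-\frac{(19N^2+348N+848)\alpha_S^2-(3N^2-36N-48)\vartheta+4(5N+22)\alpha_{I_4}}{4(N+8)^4}\,\epsilon^3\,.
\end{align}
The $1/N^2$ term of the resulting $\Delta_\s$ is exactly \eqref{epsX}. This tests every term of $X$ except the two that are $\mo(e^2)$. Those two are tested in section~\ref{sec:cross}.

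\subsection{Non-singlet bilinears}

Consider the primaries $\phi_i(n\cdot\partial)^J\phi_j+\dots$, with $n$ a null vector. We take them symmetric traceless in $i,j$ for even $J$, and antisymmetric for odd $J$. For a matrix $\tau_{ij}$ of that symmetry the perturbation is
\begin{equation}
\delta G_{ij}=\tau_{ij}\,(n\cdot x)^J|x|^{2\lambda-J}\,G\,,\qquad\delta D=0\,,
\end{equation}
and the dimension is $\Delta_J=2\lambda$. Closed $\phi$ loops are not varied, because $\tau$ is traceless. Only the melon, the adjacent graphs of $M_{11}$, and $K_1$ remain.

Put $\lambda=a+J/2+\xi$ and $w_J=(\mu-s)_J/(\mu)_J$. With $A_J$ defined in \eqref{chain}, the function $q(a,\lambda)$ is replaced by
\begin{equation}
\frac{A_J(a-\lambda)}{\pi^dA(a)^2A_J(d-a-\lambda)}\simeq-\frac{\xi\,(1+\xi\,b_J)}{R\,w_J}\,,\qquad b_J=\psi(\mu+J)+\psi(1)-\psi(\mu-s+J)-\psi(s)\,.
\end{equation}
In \eqref{adj}, the chain rule with spin replaces $B(\lambda)$ by
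\begin{equation}
\psi(\lambda+\tfrac J2)+\psi(\lb+\tfrac J2)\simeq B_a+\psi(a+J)-\psi(a)\,.
\end{equation}
In $K_1$ the varied line becomes the polynomial $(n\cdot(w-y))^J$, so the two integrations separate. The moments of $n\cdot y/n\cdot x$ are $(\frac s2)_k/(a)_k$, and those of $n\cdot w/n\cdot x$ are $(\mu-s)_k/(a)_k$. Thus $K_1$ is replaced by $U^2\chi_J$, with
\begin{equation}
\chi_J=\sum_{k=0}^J(-1)^k\binom Jk\frac{(\frac s2)_k\,(\mu-s)_{J-k}}{(a)_k\,(a)_{J-k}}\,.
\end{equation}
Solving the homogeneous equation for $\xi$, we find
\begin{align}
\Delta_J=d-s+J-2t\,w_J-2t^2w_J\Big\{&2(1+\rho)\big[B_0-B_{d-s}-\psi(a+J)+\psi(a)\big]\notag\\
&+\rho(B_c-B_a)+u\chi_J+w_Jb_J\Big\}+\mo(1/N^3)\,.\label{DeltaJ}
\end{align}
For $J=0$ the $1/N$ term is the charge-two case of \cite{GHK}. The short-range analogues of \eqref{DeltaJ} were found in \cite{DM,Gracey,MSS}.

\section{OPE coefficients}
\label{sec:ope}

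In this section $\phi$ and $\s$ have unit-normalized two-point functions.

\subsection{$\langle\phi\phi\s\rangle$}

We take the residue of \eqref{pw} at $\Delta=\Delta_\s$, and use $\cD'(\Delta_\s/2)=-\cD'(\lambda_*)$ together with \eqref{DQ}. This gives
\begin{equation}
C_{\phi\phi\s}^2=t\,u\;\frac{A(a+\xi)^2A(2a)}{A(a)^2A(2a+2\xi)}\;\frac{1+\mo(1/N^3)}{Q(\xi)+\xi\,Q'(\xi)+t\,m'(a+\xi)}\;\Bigg|_{\xi=-t(1+\rho)-t^2X}\,,\label{Cpps}
\end{equation}
with $m$, $Q$ and $X$ given in \eqref{m}, \eqref{DQ} and \eqref{X}. The formula determines $C_{\phi\phi\s}$ through relative order $1/N^2$. Its first two orders are
\begin{equation}
C_{\phi\phi\s}^2\simeq t\,u\,(1+2\delta_1)\,,\qquad2\delta_1=\gamma(B_0-B_s+B_a-B_{d-s})+t\rho(B_c-B_a)\,.
\end{equation}
They agree with \cite{CGS}, where they were obtained from the conformal triangle.

The new order can be checked for small $e$. There $r=2+\mo(e)$, and the leading poles of $K_1$, $K_2$ and $P_+$ do not depend on $\lambda$. Hence $z_1m$ is independent of $\lambda$ at order $e^2$. It is also even about $\lambda=\mu/2$, so $z_1m'(\lambda_*)=\mo(e^4)$. Equation \eqref{Cpps} then reduces to
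\begin{equation}
\frac N2\,C_{\phi\phi\s}^2=\exp\big[\alpha_S(\Delta_\s-2a)\big]+\mo(e^3)\,.
\end{equation}
At the crossover in $d=4-\hat\epsilon$ we have $\alpha_S\simeq-1-\hat\epsilon/2$. The Wilson-Fisher exponents give $\Delta_\s-2a\simeq\frac{N+2}{N+8}\hat\epsilon+\frac{6(N+2)(N+3)}{(N+8)^3}\hat\epsilon^2$. The right-hand side becomes
\begin{equation}
1-\frac{N+2}{N+8}\,\hat\epsilon-\frac{3(N+2)(3N+14)}{(N+8)^3}\,\hat\epsilon^2\,,
\end{equation}
which is the known short-range value \cite{DKS,Hen}.

\subsection{$\langle\s\s\s\rangle$}

The residues of $g$ and $h$ at $2\lambda=\Delta_\s$ are proportional to $\langle\phi\phi\s\rangle$ and $\langle\s\s\s\rangle$, with a common factor. Hence $C_{\s\s\s}/C_{\phi\phi\s}$ is the ratio \eqref{hg} at that point, or equivalently at $\lambda_*$. Using $r(\lambda_*)\simeq\rho\,[1+\frac\gamma2(B_c-B_a)]$, we obtain
\begin{equation}
\frac{C_{\s\s\s}}{C_{\phi\phi\s}}=\rho\left[1+2\delta_1+\frac{3\gamma}2(B_c-B_a)+t\left(\frac{3\rho K_3}{2R}+\frac{\rho^2UP_-}{\kappa R}\right)\right]+\mo(1/N^2)\,,\label{Csss}
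\end{equation}
with $K_3$ and $P_-$ as in \eqref{three}. The leading term $\rho$ is the result of \cite{CGS}.

\section{Continuity at the crossover}
\label{sec:cross}

Let $2<d<4$. The kinetic term of $\phi$ appears only in the unperturbed equation \eqref{DysonG}, which we used only to set $\Delta_\phi=a$. The short-range model obeys \eqref{DysonD} and \eqref{lin} as well, with $a=(d-2+\eta)/2$. Moreover, our coefficients are analytic at $s=2$, since there too $0<e<1$. We can therefore substitute $s=s_\star=2-\eta$ and re-expand in $1/N$, and the outcome is the short-range data. This extends the continuity established in \cite{CGS} by one order. It also provides further checks.

\subsection{The $O(N)$ current}

The $J=1$ operator must become a conserved current at the crossover \cite{Rong}. Set $\Delta_1=d-1$ in \eqref{DeltaJ}, and solve for $s$. At $s=2$ one has
\begin{equation}
B_a=B_0-\frac1a\,,\qquad u\chi_1=B_s-B_a\,,\qquad\partial_s\log(tw_1)=B_a-B_{d-s}-\frac1{\mu-2}\,.
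\end{equation}
Writing $\hat\gamma=tw_1$ and evaluating everything at $s=2$, we find
\begin{align}
\frac\eta2=\hat\gamma&+\hat\gamma\,t\big[(B_a-2B_{d-s}+B_s)+\rho(B_a-2B_{d-s}+B_c)\big]\notag\\
&-\hat\gamma^2\big[2B_s-2B_{d-s}-1+\psi(\mu-1)-\psi(\mu+1)\big]+\mo(1/N^3)\,.
\end{align}
This is the $1/N^2$ result of \cite{VPH} for general $d$, in the form quoted in section~2 of \cite{FT2}. In $d=3$ it reads $\eta=\frac{8}{3\pi^2N}-\frac{512}{27\pi^4N^2}$.

\subsection{Three dimensions}

At $d=3$ and $s=2$ we have $a=e=\frac12$ and $c=0$. Near this point $\rho\simeq2c$, and
\begin{gather}
Nt=-\frac4{\pi^2}\,,\quad\partial_st=0\,,\quad\partial_s\rho=-3\,,\quad u=-1\,,\quad\frac\rho\kappa=\frac1{\pi^4}\,,\quad\frac UR=\frac1{2\pi}\,,\notag\\
B_a=B_{d-s}=B_0-2\,,\quad B_s=B_0+1\,,\quad\rho B_c\to-2\,,\quad A(d-2s)=0\,.
\end{gather}
The first line of \eqref{X} equals $-1+4-8=-5$. The term $\rho^2K_3$ vanishes, because $K_3$ has only a simple pole.

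In $K_2$ the functions $F_\ell$ are rational. With $L=\ell+\frac12$,
\begin{align}
K_2&=-32\pi^2\sum_{\ell\geq0}2L\int\frac{dk}{2\pi i}\,\frac{1}{(L^2-k^2)^3(L+2+k)(L-2-k)}\notag\\
&=-32\pi^2\sum_{\ell\geq0}\left[\frac1{8(2\ell-1)^3}-\frac1{8(2\ell+3)^3}-\frac3{2(2\ell+1)^4}\right]=\frac{\pi^6}{2}\,,
\end{align}
where we took the residues at $k=L$ and $k=L-2$. Thus $2u\rho K_2/\kappa=-\pi^2$.

The double pole of $P_-$ comes from the $\ell=0$ residue at $k=a-3e$, which collides with the double pole at $k=-s/2$:
\begin{equation}
P_-\simeq\frac{\pi^{3\mu}}{A(a)^2A(c)^2A(e)^2A(2e)}\simeq\frac{4\pi^5}{c^2}\,,\qquad\frac{\rho^3UP_-}{\kappa R}\to8\,.
\end{equation}
Adding up, $X=-5-1-\pi^2+8=2-\pi^2$. Since $\rho(s_\star)\simeq3\eta$, eq.~\eqref{main} gives
\begin{equation}
\Delta_\s\big|_{s_\star}=2-\eta+2t(1+3\eta)+2t^2X=2-\frac{32}{3\pi^2N}+\frac{32(16-27\pi^2)}{27\pi^4N^2}\,.
\end{equation}
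This is the known short-range value \cite{OO,VPH}.

For $J=0$ the curly bracket in \eqref{DeltaJ} equals $4-2-1-1=0$. Hence $\Delta_0=1+\frac{32}{3\pi^2N}-\frac{512}{27\pi^4N^2}$, in agreement with \cite{Gracey}.

Finally, \eqref{Csss} gives $C_{\s\s\s}/C_{\phi\phi\s}=3\eta-6t+8t$ at order $1/N$. This vanishes, since $3\eta=-2t$ at that order. We thus recover the observation of \cite{GS} that in three dimensions the short-range $C_{\s\s\s}$ has no $N^{-3/2}$ term.

\section{Discussion}
\label{sec:disc}

We computed the scalar Bethe-Salpeter kernel of the long-range $O(N)$ model through order $1/N^2$. From it we obtained $\Delta_\s$, $C_{\phi\phi\s}$ and $C_{\s\s\s}$ one order beyond \cite{CGS}. A variant of the calculation gave the non-singlet leading-twist dimensions at order $1/N^2$. These dimensions involve only gamma and digamma functions. The singlet data also involve the integrals \eqref{Kw} and \eqref{Pw}, which we have not reduced further for general $d$ and $s$. In $d=1$ only $\ell=0,1$ contribute to them. At $s=s_\star$, eq.~\eqref{Cpps} also determines the short-range $C_{\phi\phi\s}^2$ at order $1/N^3$, which we have not found in the literature.

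Two natural quantities are not covered. The $1/N^2$ dimension of $\s^2$ requires $M_{22}$ at the next order, and hence the vacuum graphs of order $1/N^2$. The singlet operators with spin, including the broken stress-energy tensor, require the graphs of section~\ref{sec:kernel} with a spinning varied line.

\appendix
\section{Integration formulas}
\label{app}

For a spherical harmonic $Y_\ell$ and $A_\ell(x)=\Gamma(\mu-x+\frac\ell2)/\Gamma(x+\frac\ell2)$, the chain rule is
\begin{equation}
\int\frac{d^dy\;Y_\ell(\hat y)}{|x-y|^{2\alpha}|y|^{2\beta}}=\pi^\mu A(\alpha)A_\ell(\beta)A_\ell(d-\alpha-\beta)\,\frac{Y_\ell(\hat x)}{|x|^{2\alpha+2\beta-d}}\,.\label{chain}
\end{equation}
For $\alpha_1+\alpha_2+\alpha_3=d$, the uniqueness relation is
\begin{equation}
\int\frac{d^dy}{\prod_i|y-x_i|^{2\alpha_i}}=\frac{U(\alpha_1,\alpha_2,\alpha_3)}{|x_{12}|^{d-2\alpha_3}|x_{13}|^{d-2\alpha_2}|x_{23}|^{d-2\alpha_1}}\,.\label{star}
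\end{equation}
The convolution inverse of $|x|^{-2\Delta}$ is
\begin{equation}
\frac{1}{\pi^dA(\Delta)A(d-\Delta)}\,\frac1{|x|^{2(d-\Delta)}}\,.\label{inv}
\end{equation}

\paragraph{Derivation of \eqref{wheel}.}
Complete a propagator graph by adding a vertex at infinity. Add lines from it, and a line between the two external points, so that the indices at every vertex sum to $d$. The integral is then conformally invariant, and its value does not depend on which three vertices are fixed at $0$, a unit vector and $\infty$ \cite{Broad}.

Suppose that deleting two vertices, which we call the axis points, leaves a cycle $y_1,\dots,y_n$. Let $\alpha_j$ be the index of the line $y_jy_{j+1}$. Put the axis points at $0$ and $\infty$, and let $p_j$ and $q_j$ be the indices of the lines that join $y_j$ to them. Choose $k_j$ with $k_{j-1}-k_j=q_j-p_j$. In the coordinates $y=\exp(\tau)\,\Omega$ the integrand is
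\begin{equation}
\prod_{j=1}^n\frac{\exp\big(k_j(\tau_{j+1}-\tau_j)\big)}{\big[2\cosh(\tau_{j+1}-\tau_j)-2\,\Omega_j\cdot\Omega_{j+1}\big]^{\alpha_j}}\,.
\end{equation}
Each factor is a convolution kernel on $\mathbb R\times S^{d-1}$. By \eqref{chain} its eigenvalue on $\exp(k\tau)Y_\ell(\Omega)$ is $\pi^\mu A(\alpha_j)F_\ell(\alpha_j,k+k_j)$, and the degeneracy is $N_\ell$. The graph is the trace of the product of these kernels, per unit volume of the cylinder. This is \eqref{wheel}.

The derivation applies directly when all indices are close to $d/4$. It extends by analytic continuation, with the contour separating the two series of poles. Since $|F_\ell(\alpha,k)|\sim(\ell^2+|k|^2)^{\alpha-\mu}$, the result converges absolutely for $\sum_j\alpha_j<(n-1)\mu$. This condition holds for \eqref{Kw} near $\lambda=a$, and always for \eqref{Pw}.

\paragraph{The five integrals.}
For the kite, the axis points are the two external points. The cycle consists of $y$, $w$ and the added vertex. The latter is joined to $y$ and $w$ by lines of index $\lambda$, and to both axis points by lines of index $\lb$. This gives \eqref{Kw}.

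The completed graphs $P_\pm$ are octahedra, with the following data:
\begin{center}
\begin{tabular}{l|cccc|cccc}
 & \multicolumn{4}{c|}{$P_+$, axis points $2$, $1'$} & \multicolumn{4}{c}{$P_-$, axis points $3$, $1'$}\\
$y_j$ & $1$ & $3'$ & $2'$ & $\infty$ & $1$ & $2'$ & $3'$ & $\infty$\\ \hline
$\alpha_j$ & $s/2$ & $a$ & $\lambda$ & $\lb$ & $s/2$ & $a$ & $\lb$ & $\lambda$\\
$p_j$ & $c-\lb$ & $s/2$ & $s$ & $\lb$ & $c$ & $s/2$ & $s-\lb$ & $\lb$\\
$q_j$ & $s$ & $a$ & $a-\lambda$ & $\lambda$ & $s-\lambda$ & $a$ & $a$ & $\lambda$
\end{tabular}
\end{center}
Setting $k_1=0$ and using $a-c=e$, we obtain \eqref{Pw}.

\paragraph{Singularities.}
The poles of the $j$th factor in \eqref{wheel} lie at $k=-k_j\pm(\alpha_j+\ell+2i)$, with $i=0,1,\dots$. The integral is singular only where a left pole and a right pole collide, or where a prefactor $A(\alpha_j)$ diverges. A collision between poles of the same factor is cancelled by the zero of $A(\alpha_j)$.

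For the kite at $0<\lambda<\mu$, this leaves the cases in which $\alpha_1$, $\alpha_2$ or $\alpha-\lambda$ belongs to $\mu+\mathbb Z_{\geq0}$. For $P_+$ a collision requires $e\in\mathbb Z_{\geq0}$. For $P_-$ it requires $e-\lambda$ or $e-\lb$ to lie in $\mathbb Z_{\geq0}$, and it involves a simple and a double pole. With $0<e<1$ and $\lambda$ near $a$, the only singularity is therefore at $\lambda=e$. It is a simple pole of $K_3$ and a double pole of $P_-$.

\end{document}
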